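# How coarse can a stable pattern be? The $\varepsilon^{1/3}$ law in a reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an interval, activator-inhibitor systems with interfaces of width $\varepsilon$ have stable patterns of size one. In 1998 Nishiura and Suzuki predicted by formal asymptotics that, in higher dimensions, stable patterns shrink like $\varepsilon^{1/3}$. We prove that no stable pattern of the FitzHugh-Nagumo system is coarser than this. In a smooth bounded planar domain, every nonconstant stable steady state has both phases in every disc of radius $C\varepsilon^{1/3}$, and on larger scales the phases are equidistributed. Nothing is assumed about the energy of the solution or about the shape and number of its interfaces. For periodic boundary conditions we prove an averaged form of the law in every dimension $d\ge2$. The exponent is optimal. The results also hold for all local minimisers of the Ohta-Kawasaki energy.

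**AMS subject classifications.** 35B25, 35B35, 35B36, 35K57.

## 1 Introduction

Stripes, spots and labyrinths with sharp edges occur in chemical reactors, gas discharges, dryland vegetation and copolymer melts. They are commonly explained by the competition between a bistable activator and a rapidly diffusing inhibitor. The standard model of this mechanism is the FitzHugh-Nagumo system
$$
u_t=\varepsilon^2\Delta u+f(u)-v,\qquad \tau v_t=\Delta v-\gamma v+A(u-m),\qquad f(u)=u-u^3, \tag{1.1}
$$
where $0<\varepsilon\ll1$ and the coupling $A>0$ is of order one.

In one space dimension, stationary patterns can be built by singular perturbation theory. Brown, Derks, van Heijster and Lloyd [2] do this for a three-component system that contains (1.1): in their notation, take $B=0$, $v=AV+C$, $\gamma=1$ and $m=-C/A$. Their key idea is that, at order one coupling, the activator has a slow motion of its own. It follows an outer branch of the curve $f(u)=v$, and it can change branch only where $v=0$. The slope with which $v$ crosses zero then determines the period, which is of order one. Layered patterns of this size can be stable on an interval [12].

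In higher dimensions an interface can also bend. Planar and spherical interfaces are known to be unstable to such perturbations for small $\varepsilon$; see [3, 14, 19]. Nishiura and Suzuki [13] showed, for a class of activator-inhibitor systems, that layered solutions are unstable whenever their interfaces have a smooth limit as $\varepsilon\to0$. They inferred that stable patterns must become fine, and they derived the rate $\varepsilon^{1/3}$ formally. A related formal theory is given in [10].

To our knowledge, this rate has been proved only for *global minimisers* of the associated energy and of its relative, the Ohta-Kawasaki energy [11]. See [4, 9, 15] for scaling laws and fine oscillations, and [1, 16] for uniform distribution. Those proofs compare the minimiser with a competitor that is far from it. They give no information on other stable states, although an evolution may end in any of these.

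In this paper we prove the law for all stable states. We first show that the slow-fast structure of [2] is forced on every stable planar solution. We then show that stability limits the crossing slope of $v$, the quantity that selects the period in [2], to $\mathcal O(\varepsilon^{1/3})$. The main difficulty is that arbitrarily many interfaces may be stacked together, so that one of them has to be moved without moving its neighbours.

Several of our tools come from the scalar Allen-Cahn equation. These are the geometric form of the stability inequality [17], the equation for the angle of $\nabla u$ [6], and curvature estimates for stable interfaces by blow-up and by nodal domains of directional derivatives [18, 20]. The scalar estimates do not apply directly, because the scalar part of our linearisation need not be stable.

Section 2 states the results and Section 3 derives the slow-fast structure. The planar theorem is proved in Section 4. Section 5 treats higher dimensions and optimality, and Section 6 describes what remains open.

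## 2 Stable patterns and main results

We study smooth solutions of
$$
\varepsilon^2\Delta u+f(u)=v,\qquad -\Delta v+\gamma v=A(u-m)\qquad\text{in }\Omega. \tag{2.1}
$$
Here $\Omega$ is either a smooth bounded connected domain with Neumann conditions, or a torus $(\mathbb R/L\mathbb Z)^d$. We write $\langle\cdot\rangle_B$ for the mean over a set $B$. Solutions of (2.1) are the critical points of
$$
E(u)=\int_\Omega\frac{\varepsilon^2}2|\nabla u|^2+\frac14(1-u^2)^2+\frac A2(u-m)(\gamma-\Delta)^{-1}(u-m)\,dx .
$$
We allow $\gamma=0$. In that case $E$ is the Ohta-Kawasaki energy, the constraint $\langle u\rangle_\Omega=m$ is imposed, and $v$ includes the Lagrange multiplier.

For $\varphi$ with mean zero, put $\|\varphi\|_*=\sup\{\int\varphi\psi:\ \|\nabla\psi\|_{L^2}\le1\}$. We call a solution **stable** if
$$
\int_\Omega\varepsilon^2|\nabla\varphi|^2-f'(u)\varphi^2\,dx+A\|\varphi\|_*^2\ge0\qquad\text{for all }\varphi\in H^1(\Omega)\text{ with mean zero}. \tag{2.2}
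$$
This is a weak requirement. It holds for every local minimiser of $E$. For $\gamma>0$ and any $\tau>0$, it also holds whenever the linearisation of (1.1) has no positive eigenvalue (Lemma 4).

**Assumption 1.** The parameters $A>0$, $\gamma\ge0$ and $m\in(-1,1)$ do not depend on $\varepsilon$, and no constant solution of (2.1) has $u=\pm1/\sqrt3$.

The last condition keeps the homogeneous states off the folds of $f$, where the Turing bifurcation of [2] takes place. Constants $c,C>0$ may depend on $\Omega,A,\gamma,m$, but not on $\varepsilon$ or on the solution.

Our main result is uniform in space.

**Theorem 1.** *Let Assumption 1 hold and let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. There are $C,\varepsilon_0>0$ and a function $\delta(\varepsilon)\to0$ such that, for $0<\varepsilon<\varepsilon_0$, every nonconstant stable solution satisfies*
$$
\|\nabla v\|_{L^\infty(\Omega)}\le C\varepsilon^{1/3}. \tag{2.3}
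$$
*Moreover, for every disc $B\subset\Omega$ of radius $r\ge C\varepsilon^{1/3}$,*
$$
\left|\frac{|\{u>0\}\cap B|}{|B|}-\frac{1+m}2\right|\le\frac{C\varepsilon^{1/3}}r+\delta(\varepsilon),\qquad
\operatorname{length}(\{u=0\}\cap B)\ge\frac{r^2}{C\varepsilon^{1/3}}. \tag{2.4}
$$

In any dimension we have an averaged version.

**Theorem 2.** *Let Assumption 1 hold and let $\Omega$ be a torus of dimension $d\ge2$. For $0<\varepsilon\le1$, every stable solution satisfies*
$$
\int_\Omega(u-\langle u\rangle_\Omega)^2\,dx\le C\varepsilon^{1/3}\int_\Omega|\nabla u|\,dx .
$$

Thus a stable pattern whose variance is of order one has interfacial area at least $c\varepsilon^{-1/3}$. In particular, the periodic patterns of [2] with two fast transitions, $B=0$ and fixed $A>0$ are unstable as planar stripes when $\varepsilon$ is small.

The last result shows that neither theorem can be improved in its exponent. It rests on the classical energy bound [4, 9] and is included for completeness.

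**Theorem 3.** *In the setting of Theorem 1 or 2, and for small $\varepsilon$, a global minimiser of $E$ is a stable solution with variance at least $c$ and $\|\nabla v\|_{L^\infty}\ge c\varepsilon^{1/3}$. On the torus it satisfies $\int|\nabla u|\le C\varepsilon^{-1/3}$. If $0<\tau<\gamma^2/A$, the linearisation of (1.1) at this solution has no eigenvalue with positive real part.*

**Remark 1.** The following heuristic, which is not used in the proofs, explains the exponent. Suppose $v$ increases with slope $q$ across a flat interface into the phase $u>0$. Up to positive constants, a ripple with large wavenumber $\kappa$ grows at a rate proportional to $q-\varepsilon\kappa^2-A/\kappa$. Stability for all $\kappa$ therefore requires $q\lesssim\varepsilon^{1/3}$. On the other hand, a single-phase region of size $r$ produces a slope of order $r$.

## 3 The slow-fast structure of stable solutions

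### 3.1 Preliminaries

**Lemma 4.** *(a) For $\varepsilon\le1$, all solutions of (2.1) satisfy $|u|+\varepsilon|\nabla u|\le C$ and $\|v\|_{C^{1,1/2}}\le C$.*

*(b) Let $\gamma,\tau>0$. If the linearisation of (1.1) at a solution has no positive eigenvalue, then (2.2) holds.*

*Proof.* (a) Let $M=\|u\|_\infty$. We have $v\le f(u)$ at a maximum of $u$ and $v\ge f(u)$ at a minimum. If $\gamma>0$, this gives $M^3-M\le\|v\|_\infty\le A(M+1)/\gamma$.

If $\gamma=0$, then $\min u\le m\le\max u$, and so $M^3-M-1\le\operatorname{osc}v\le C(M+1)$. The same two inequalities bound $v$ above at one point and below at another.

In both cases $u$ and $v$ are bounded, and elliptic estimates give the rest.

(b) We argue as in [21]. Consider the lowest eigenvalue of the self-adjoint operator
$$-\varepsilon^2\Delta-f'(u)+\lambda+A(\tau\lambda+\gamma-\Delta)^{-1},\qquad\lambda\ge0 .$$
It is continuous in $\lambda$ and positive for large $\lambda$. It can vanish only if $\lambda$ is an eigenvalue of the linearisation. Hence it is nonnegative at $\lambda=0$. Finally, $\int\varphi(\gamma-\Delta)^{-1}\varphi\le\|\varphi\|_*^2$ when $\varphi$ has mean zero. ∎

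Until the end of Section 4, $\Omega$ is a planar domain and $(u_n,v_n)$ is a sequence of stable solutions with $\varepsilon_n\to0$. We often omit the index, and $o(1)$ refers to $n\to\infty$. We write
$$\Gamma=\{u=0\},\qquad \nu=\nabla u/|\nabla u| .$$

### 3.2 The reduced fast system

The outer branches of the slow manifold $f(u)=v$ are $u=h_\pm(v)$, where $\pm h_\pm\ge1/\sqrt3$. They are defined for $\pm v\le2/(3\sqrt3)$. Both are decreasing, and $h_\pm(0)=\pm1$.

We use the following known result [5, 7]. *Let $F$ be smooth and let $U$ be a bounded solution of $\Delta U+F(U)=0$ in $\mathbb R^2$. If $\int|\nabla\varphi|^2-F'(U)\varphi^2\ge0$ for all compactly supported $\varphi$, then $U$ is constant or a strictly monotone function of one linear coordinate.*

**Lemma 5.** *Let $x_n\in\overline\Omega$. Along a subsequence, $v_n(x_n)\to v_0$ and $u_n(x_n+\varepsilon_n\xi)\to U(\xi)$ in $C^2$ on bounded sets. Either $U\equiv h_\pm(v_0)$, or*
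$$v_0=0\quad\text{and}\quad U(\xi)=\tanh\big((e\cdot\xi+\xi_0)/\sqrt2\big)\quad\text{for some }|e|=1,\ \xi_0\in\mathbb R .$$

*Proof.* By Lemma 4, a subsequence converges to a bounded solution of $\Delta U+f(U)=v_0$. It is defined on the plane, or on a half-plane with Neumann conditions.

Take $\varphi\in C_c^\infty(\mathbb R^2)$, and insert $\varphi((x-x_n)/\varepsilon)$ minus its mean in (2.2). The mean is $\mathcal O(\varepsilon^2)$ and changes the integral by $\mathcal O(\varepsilon^4)$. The last term is $\mathcal O(\varepsilon^3)$, because $\|\cdot\|_*\le C\|\cdot\|_{L^{4/3}}$. Dividing by $\varepsilon^2$ gives $\int|\nabla\varphi|^2-f'(U)\varphi^2\ge0$. In the half-plane case we reflect $U$ evenly and add the inequalities for the two halves.

The quoted result now applies. A constant $U$ has $f'(U)\le0$, so it lies on an outer branch. A monotone profile joins two zeros of $f-v_0$ between which $f-v_0$ has integral zero. This forces $v_0=0$ and gives the hyperbolic tangent. ∎

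Since the points $x_n$ are arbitrary, the lemma has the following uniform consequences.

* **(F1)** On $\Gamma$ we have $v=o(1)$. In any fixed $\xi$-neighbourhood of a point of $\Gamma$, the function $u$ is $C^2$-close to a planar front. In particular, $\Gamma\cap\Omega$ is a smooth embedded curve, possibly with many components.
* **(F2)** Where $v=o(1)$ and the distance to $\Gamma$ is at least $3\varepsilon$, we have $f'(u)\le-3/2$.
* **(F3)** If $v\to0$ uniformly, then $\langle|u-\operatorname{sign}u|\rangle_B\to0$ uniformly over discs $B\subset\Omega$ of radius at least $\varepsilon^{1/3}$.

For (F3), note that for fixed $N$ the mean over any disc of radius $N\varepsilon$ is at most $C/N+o(1)$.

### 3.3 The reduced slow system

On the branch $h_\pm$, the inhibitor obeys
$$-\Delta v=G_\pm(v),\qquad G_\pm(v)=A(h_\pm(v)-m)-\gamma v .$$
Both functions $G_\pm$ are decreasing, and $G_-(0)<0<G_+(0)$. The next lemma says that a pattern of size one must contain a transition like those in [2].

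**Lemma 6.** *Suppose that $v_n\to v$ in $C^1(\overline\Omega)$.*

*(a) If $v$ is not constant, there is a $C^1$ arc in $\Omega$ on which $v=0$ and $\nabla v\neq0$. Along a subsequence, $u_n\to h_+(v)$ on $\{v>0\}$ and $u_n\to h_-(v)$ on $\{v<0\}$, locally uniformly.*

*(b) If $v$ is constant and the solutions $(u_n,v_n)$ are not, then $v\equiv0$.*

*Proof.* (a) By Lemma 5 and a diagonal argument, each component $D$ of $\{v\ne0\}\cap\Omega$ has a sign $\sigma$ such that $u_n\to h_\sigma(v)$ locally uniformly in $D$. Hence $-\Delta v=G_\sigma(v)$ in $D$.

If $D=\Omega$, testing with $v-\langle v\rangle_\Omega$ and using that $G_\sigma$ decreases shows that $v$ is constant. So $v$ vanishes somewhere in $\Omega$, and it is nonconstant on every $D$. Testing with $v\mathbf 1_D$ gives
$$0<\int_D|\nabla v|^2=\int_DvG_\sigma(v)\le G_\sigma(0)\int_Dv .$$
Thus $\sigma$ is the sign of $v$ on $D$.

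Choose a disc in $D$ that touches $\partial D$ at a point of $\Omega$. Near this point $|v|$ is superharmonic in $D$, so Hopf's lemma gives $\nabla v\ne0$ there. The implicit function theorem provides the arc.

(b) Suppose $v\equiv v_0\ne0$. By Lemma 5, a subsequence of $u_n$ converges uniformly to $u_0=h_\pm(v_0)$. Integrating the second equation of (2.1) shows that $(u_0,v_0)$ is a constant solution, so $f'(u_0)<0$ by Assumption 1. Test the two equations with $u_n-u_0$ and $(v_n-v_0)/A$. For large $n$ this gives
$$\int\varepsilon^2|\nabla u_n|^2+\frac{|\nabla v_n|^2+\gamma(v_n-v_0)^2}{A}=\int(f(u_n)-f(u_0))(u_n-u_0)\le0 .$$
So $(u_n,v_n)$ is constant, a contradiction. ∎

## 4 Proof of Theorem 1: stable patterns in the plane

### 4.1 Set-up and the orientation of fast transitions

Suppose that (2.3) fails. Then there are nonconstant stable solutions with $\varepsilon\to0$ and
$$q:=\|\nabla v\|_{L^\infty},\qquad q/\varepsilon^{1/3}\to\infty .$$
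Given points $x_n\in\overline\Omega$, put
$$X=\frac{x-x_n}{q},\qquad V_n(X)=\frac{v(x_n+qX)-v(x_n)}{q^2}.$$
Then $|\nabla V_n|\le1$ and $|\Delta V_n|\le C$. Along a subsequence, the rescaled domains converge to a domain $\Omega_\infty$, which is a dilate of $\Omega$, a half-plane or the plane. Also $V_n\to V$ in $C^1$ on bounded sets, up to the boundary. We say that points *tend to $X$* if their $X$-coordinates do.

**Proposition 7.** *After passing to a subsequence, there is a point $X_*$ with the following property. If $z_n\in\Gamma$ tend to $X\in\Omega_\infty\setminus\{X_*\}$ and $\nabla V(X)\neq0$, then*
$$\nu(z_n)\to-\frac{\nabla V(X)}{|\nabla V(X)|}.$$

This orientation is opposite to the one in Lemma 6(a). We prove the proposition in Sections 4.2–4.4. **In the rest of this subsection and in those three, all lengths, derivatives and integrals refer to the fast variable $\xi=x/\varepsilon$.**

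Define $\ell=(\varepsilon q)^{-1/2}$ and $R=q/\varepsilon$, so that one unit of $X$ has length $R$. Then
$$
\Delta u+f(u)=v,\qquad|\nabla v|\le\ell^{-2},\qquad \ell\to\infty,\qquad \frac R\ell\to\infty,\qquad \varepsilon^2=\frac1{\ell^2R}. \tag{4.1}
$$
For $\varphi$ with mean zero, stability reads
$$
b(\varphi)+\frac{A}{\ell^2R}\|\varphi\|_*^2\ge0,\qquad b(\varphi):=\int|\nabla\varphi|^2-f'(u)\varphi^2 . \tag{4.2}
$$

Call $X\in\Omega_\infty$ *exceptional* along a subsequence if there are lengths $\rho\le\ell$ and Lipschitz functions $\varphi\ge0$ as follows. Each $\varphi$ is supported in a disc of radius $C\rho$, the centres of these discs tend to $X$, and
$$
b(\varphi)\le-\frac c\rho,\qquad \int_{B}\varphi\le Cr\quad\text{for every disc $B$ of any radius }r. \tag{4.3}
$$
Here $c$ and $C$ may be any constants independent of $n$. The second condition says that $\varphi$ lives on boundedly many interfaces.

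**Lemma 8.** *Two distinct points cannot be exceptional along the same subsequence.*

The proof is in Appendix A. If some point is exceptional along a subsequence, we pass to that subsequence and call the point $X_*$. Otherwise we choose $X_*$ arbitrarily. From now on, no point other than $X_*$ is exceptional along any subsequence.

### 4.2 Isolating one fast transition

Let $0<\alpha\le1/100$. We say that $\Gamma$ is *$(\alpha,\rho)$-flat* at $z\in\Gamma$ if all its tangent lines in the open disc $B(z,\rho)$ make an angle at most $\alpha$ with the tangent line at $z$. This condition involves all components of $\Gamma$.

Let $z_n\in\Gamma$ tend to $X\in\Omega_\infty\setminus\{X_*\}$. Let $z(s)$ be the arclength parametrisation of the component with $z(0)=z_n$, extended periodically if the component is closed. Suppose that $\rho\to\infty$, that $\rho\le\ell$, and that

> **(H)** for each fixed $K$ and all large $n$, $\Gamma$ is $(\alpha,\rho)$-flat at $z(s)$ whenever $|s|\le(K+1)\rho$.

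**The strip.** Write $\nabla u=a(\cos\theta,\sin\theta)$ with $a=|\nabla u|$. Let $\theta_0(s)$ be a continuous choice of $\theta(z(s))$, and let $\beta(s)$ be its mean over $[s-\rho/2,s+\rho/2]$. By (H),
$$|\beta-\theta_0|\le\alpha,\qquad|\beta'|\le2\alpha/\rho .$$
Define
$$\Phi(s,y)=z(s)+y\,(\cos\beta(s),\sin\beta(s))\qquad\text{on }\Sigma=\{|s|<K\rho,\ |y|<\rho/2\}.$$
On each piece of $\Sigma$ of length $\rho$, the derivative $D\Phi$ is within $4\alpha$ of a fixed orthogonal matrix. So $\Phi$ is uniformly bi-Lipschitz on each piece, though it need not be injective on $\Sigma$. We pull back $u$, $v$ and the Euclidean metric to $\Sigma$.

By (H), at each zero of $y\mapsto u(s,y)$ the angle $\theta$ is within $2\alpha$ of $\beta(s)$ or of $\beta(s)+\pi$. The zeros are therefore simple, and the two cases alternate. Let $y_+(s)$ be the first positive zero, or $\rho/2$ if there is none. Define $y_-(s)<0$ in the same way. These functions are continuous. Put
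$$S=\{y_-(s)<y<y_+(s),\ |y|\le\rho/4\},\qquad D=\min\{|y|,\ y_+-y,\ y-y_-\}.$$
For every fixed $N$, (F1) gives, uniformly on $S$,
$$
\theta=\theta_0(s)+o(1)\ \text{ if }|y|\le N,\qquad |\theta-\beta-\pi|\le2\alpha+o(1)\ \text{ if }|y-y_\pm|\le N. \tag{4.4}
$$
Angles are taken modulo $2\pi$. Also $a\ge c$ for $|y|\le1$.

**Decay between the transitions.** We claim that
$$
a\le Ce^{-D/3}+\ell^{-2}\qquad\text{on }S. \tag{4.5}
$$
Let $r$ be the distance from $\Phi(s,y)$ to $\Gamma$. If $r\ge\rho/10$, then $r\ge D/3$. If $r<\rho/10$, follow $\Gamma$ from the nearest point. By (H) it meets the segment $\Phi(s,\cdot)$ within distance $2r$ of $\Phi(s,y)$. So $r\ge D/3$ in this case too.

We may assume $r>3$. By (F1) and (4.1), $v=o(1)$ within distance $\mathcal O(\ell)$ of $z_n$. By (F2) and Kato's inequality, $\Delta a\ge\frac32a-\ell^{-2}$ in the disc of radius $r-3$ about $\Phi(s,y)$. Comparison with a radial solution gives $a\le Ce^{-r}+\ell^{-2}$ at the centre. This proves (4.5).

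Since $\rho\le\ell$, integration over a fibre of $S$ yields, uniformly in $s$,
$$
\int(a+a^2)\,dy\le C,\qquad\int_{\{D\ge N\}}(a+a^2)\,dy\le Ce^{-N/3}+o(1). \tag{4.6}
$$
These constants do not depend on $K$ or $\alpha$.

**Lemma 9.** *Let $\tilde\varphi$ be Lipschitz functions with compact support in $\Sigma$ such that $0\le\tilde\varphi\le Ca\mathbf 1_S$. Then $\liminf\rho\,b(\tilde\varphi)\ge0$, where $b$ is computed on $\Sigma$.*

*Proof.* Define a function on the plane by
$$\varphi(\xi)=\Big(\sum_{\Phi(s,y)=\xi}\tilde\varphi(s,y)^2\Big)^{1/2}.$$
Locally this is the Euclidean norm of finitely many Lipschitz functions. We have $\varphi^2=\sum\tilde\varphi^2$ and $|\nabla\varphi|^2\le\sum|\nabla\tilde\varphi|^2$. Hence $b(\varphi)\le b(\tilde\varphi)$.

The preimage of a disc of radius $r$ is covered by $\mathcal O(K)$ sets of diameter $\mathcal O(r)$. So $\varphi\le\sum\tilde\varphi$ and (4.6) give the second condition in (4.3). If the conclusion failed, $X$ would be exceptional. ∎

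Fix a smooth cut-off $\omega$ with $0\le\omega\le1$, equal to $1$ on $[-1/8,1/8]$ and supported in $(-1/4,1/4)$.

### 4.3 Fast transitions are flat on the scale $\ell$

Let $\Theta_n(\sigma)$ be the mean of $\theta(\rho\sigma,y)$ over $|y|\le1$. By (4.4), $\Theta_n(\sigma)=\theta_0(\rho\sigma)+o(1)$.

**Lemma 10.** *Assume (H) and $\rho/\ell\to\lambda$. For every compactly supported Lipschitz function $g$,*
$$
\limsup\int g^2(\Theta_n')^2\,d\sigma\le C\int(g')^2+\lambda^2g^2\,d\sigma, \tag{4.7}
$$
*with $C$ independent of $g$.*

*Proof.* We cut off in the angle of $\nabla u$. This separates the interface from its neighbours, however close they are.

*Step 1: the angular cut-off.* Define an even $2\pi$-periodic function by
$$\chi_0(t)=\begin{cases}1,&0\le t\le\frac15,\\ \cos\big(\frac34(t-\frac15)\big),&\frac15\le t\le\frac15+\frac{2\pi}3,\\ 0,&\frac15+\frac{2\pi}3\le t\le\pi.\end{cases}$$
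It satisfies $\chi_0''+\chi_0\ge\frac7{16}\chi_0$ as a distribution. Let $\chi$ be its mollification with radius $1/10$. Then $\chi=1$ for $|t|\le0.1$ and $\chi=0$ for $2.4\le|t|\le\pi$. As $\chi$ is smooth and nonnegative, $(\chi')^2\le C\chi$. Therefore
$$
\chi''+\chi\ge\tfrac7{16}\chi,\qquad|\chi\chi''-(\chi')^2|\le C\chi . \tag{4.8}
$$
Below, $\chi$ and its derivatives are evaluated at $\theta-\beta(s)$.

Choose $K$ so that $g$ is supported in $(-K,K)$. Put $\eta=g(s/\rho)\,\omega(y/\rho)$ and
$$\tilde\varphi=a\eta\chi\,\mathbf 1_S .$$
The product $a\chi$ is a Lipschitz function of $\nabla u$ and $\beta$. By (4.4) it vanishes near $y=y_\pm$. So Lemma 9 applies to $\tilde\varphi$.

*Step 2: an identity for $b(\tilde\varphi)$.* Differentiating (4.1) gives $\Delta\nabla u+f'(u)\nabla u=\nabla v$. We test this equation with the Lipschitz vector field
$$Y=a\eta^2(\chi^2\nu+\chi\chi'\nu^\perp)\mathbf 1_S,\qquad\nu^\perp=(-\sin\theta,\cos\theta).$$
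Since $Y\cdot\nabla u=\tilde\varphi^2$, we obtain
$$\int f'(u)\tilde\varphi^2=\int\nabla^2u:\nabla Y+Y\cdot\nabla v .$$
Almost everywhere on $\{a=0\}$, both $\nabla Y$ and $\nabla\tilde\varphi$ vanish. On $S\cap\{a>0\}$ we compute
$$
\begin{aligned}
\nabla^2u:\nabla Y&=\nabla a\cdot\nabla(a\eta^2\chi^2)+a^2\nabla\theta\cdot\nabla(\eta^2\chi\chi')+a^2\eta^2\chi^2|\nabla\theta|^2,\\
|\nabla\tilde\varphi|^2&=\nabla a\cdot\nabla(a\eta^2\chi^2)+a^2|\nabla(\eta\chi)|^2 .
\end{aligned}
$$
Subtracting and expanding gives
$$
\begin{aligned}
b(\tilde\varphi)=\int_Sa^2\Big[&|\chi\nabla\eta-\eta\chi'\nabla\beta|^2+\eta^2\big(\chi\chi''-(\chi')^2\big)\nabla\theta\cdot\nabla\beta\\
&-\eta^2\chi(\chi''+\chi)|\nabla\theta|^2\Big]-\int_SY\cdot\nabla v .
\end{aligned}
$$

*Step 3: estimates.* Let $T\subset S$ be the set where $0.1\le|\theta-\beta|\le2.4$. Outside $T$, both $\chi'$ and $\chi''$ vanish. By (4.8) and Young's inequality,
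$$
b(\tilde\varphi)\le-\frac14\int_Sa^2\eta^2\chi^2|\nabla\theta|^2+2\int_Sa^2\chi^2|\nabla\eta|^2+\frac C{\rho^2}\int_Ta^2\eta^2+\frac C{\ell^2}\int_Sa\eta^2 .
$$
By (4.4), $D\to\infty$ uniformly on $T$. The same holds where $\chi>0$ and $|y|\ge\rho/8$. So (4.6) shows that the third term and the contribution of $\omega'$ to the second are $o(1/\rho)$.

In the first term we keep only the set $|y|\le1$, where $a\ge c$ and $\chi=\omega=1$, and we apply Jensen's inequality in $y$. The remaining terms are bounded by (4.6). Altogether,
$$\rho\,b(\tilde\varphi)\le-c\int g^2(\Theta_n')^2\,d\sigma+C\int(g')^2+\lambda^2g^2\,d\sigma+o(1).$$
Lemma 9 gives (4.7). ∎

**Lemma 11.** *Let $0<\alpha\le1/100$ and let $\mathcal K\subset\Omega_\infty\setminus\{X_*\}$ be compact. There is $c\in(0,1]$ such that, for large $n$, $\Gamma$ is $(\alpha,c\ell)$-flat at all its points with $X$-coordinate in $\mathcal K$.*

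*Proof.* Let $r(z)$ be the largest $r\le\ell$ for which $\Gamma$ is $(\alpha,r)$-flat at $z$. By (F1), $r(z)\to\infty$ uniformly near $\mathcal K$.

Suppose that $r(z_n)/\ell\to0$ along a subsequence, with $z_n$ tending to a point of $\mathcal K$. Put $K_n=\ell/r(z_n)$ and keep this number fixed. If some $z\in\Gamma$ within distance $K_nr(z_n)$ of $z_n$ has $r(z)<r(z_n)/2$, replace $z_n$ by $z$ and repeat. The process stops because $r\ge1$. It moves the point by at most $2\ell=o(R)$, so the limit point is unchanged.

For the final point put $\rho=r(z_n)/2$. Then $\rho\to\infty$ and $\rho/\ell\to0$. Moreover, $\Gamma$ is $(\alpha,\rho)$-flat throughout $B(z_n,2K_n\rho)$. By the definition of $r(z_n)$, there is $z_n'\in\Gamma\cap B(z_n,3\rho)$ whose tangent makes an angle greater than $\alpha$ with the tangent at $z_n$.

The curves through $z_n$ and $z_n'$ both satisfy (H), with $\lambda=0$. In (4.7) we can take $g=1$ on any given interval while $\int(g')^2$ is arbitrarily small. Hence, after scaling by $\rho$ and passing to a subsequence, both curves converge in $C^1_{\rm loc}$ to straight lines.

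These lines meet at an angle of at least $\alpha$. So the two curves cross transversally for large $n$. This is impossible, since $\Gamma$ is embedded. ∎

### 4.4 Proof of Proposition 7

Let $z_n$ and $X$ be as in the proposition, and put $P=\nabla V(X)$. Then $\ell^2\nabla v\to P$ uniformly within distance $\mathcal O(\ell)$ of $z_n$.

By Lemma 11, (H) holds for each $\alpha$ with $\rho=c(\alpha)\ell$. By Lemma 10, every subsequence has a further subsequence along which $\nu(z(\ell\sigma))$ converges locally uniformly to a function $\bar\nu\in H^1_{\rm loc}(\mathbb R)$. It suffices to show that $\bar\nu(0)=-P/|P|$.

Suppose not. Then there is a unit vector $e$ with $e\cdot P>0$ and $e\cdot\bar\nu(0)>0$. Let $k=e\cdot\bar\nu$, and let $I$ be the maximal interval around $0$ on which $k>0$.

Consider Lipschitz functions $g$ with compact support in $I$ that equal $1$ on a fixed neighbourhood of $0$. Among these, $\int(g')^2k^2$ can be made arbitrarily small:

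* At an infinite end of $I$, use a long linear ramp.
* At a finite end $\sigma_1$, we have $k(\sigma_1)=0$, and $k\in H^1_{\rm loc}$ gives $k(\sigma)^2=o(|\sigma-\sigma_1|)$. A ramp between the distances $h$ and $2h$ from $\sigma_1$ therefore has a cost that tends to zero with $h$.

Given such a $g$, choose $\alpha$ so that $k\ge10\alpha$ on its support. Build the strip of Section 4.2 with $\rho=c(\alpha)\ell$ and $K$ large enough. Put
$$p=\max\{\partial_eu,0\},\qquad\eta=g(s/\ell)\,\omega(y/\rho),\qquad\tilde\varphi=\eta p\,\mathbf 1_S .$$
By (4.4), $\partial_eu<0$ near $y=y_\pm$ on the support of $\eta$. So Lemma 9 applies to $\tilde\varphi$.

Testing $\Delta\partial_eu+f'(u)\partial_eu=\partial_ev$ with $\eta^2p\mathbf 1_S$ gives
$$b(\tilde\varphi)=\int_Sp^2|\nabla\eta|^2-\int_S\eta^2p\,\partial_ev .$$
On the fibre $s=\ell\sigma$, (4.4) and (4.6) give
$$\int p^2\,dy\le Ck(\sigma)^2+o(1),\qquad\int_{|y|\ge\rho/8}p^2\,dy=o(1),\qquad\int_{|y|\le1}p\,dy\ge ck(\sigma).$$
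Also $\partial_ev\ge e\cdot P/(2\ell^2)$ on $\Sigma$ for large $n$. Therefore
$$\ell\,b(\tilde\varphi)\le C\int(g')^2k^2\,d\sigma-c\,(e\cdot P)\int g^2k\,d\sigma+o(1),$$
where $c$ and $C$ do not depend on $g$ or $\alpha$. For a suitable $g$, the right-hand side has a negative limit. This contradicts Lemma 9. ∎

### 4.5 End of the proof of Theorem 1

We return to the variable $x$. Along a subsequence, $v_n\to v$ in $C^1(\overline\Omega)$ and $q\to q_0\ge0$.

**The case $q_0>0$.** We take $x_n$ independent of $n$, so that $V$ is a rescaling of the nonconstant function $v$. On the arc of Lemma 6(a), choose a point $x_0$ that does not correspond to $X_*$.

Along a short segment through $x_0$ in the direction $\nabla v(x_0)$, the function $u_n$ passes from negative to positive values. So it has a zero $z_n$ on this segment with $\nu(z_n)\cdot\nabla v(x_0)\ge0$. By (F1), $z_n\to x_0$. This contradicts Proposition 7.

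**The case $q_0=0$.** By Lemma 6(b), $v_n\to0$ uniformly. Let $x_n$ be a maximum point of $|\nabla v_n|$, and let $\bar u$ be a weak limit of $u_n$ in the variable $X$. Then
$$-\Delta V=A(\bar u-m),\qquad|\nabla V|\le1,\qquad e:=\nabla V(0)\ \text{ is a unit vector}.$$
If $0\in\partial\Omega_\infty$, the Neumann condition makes $e$ tangent to the boundary, and we reflect $V$ and $\bar u$ evenly. Let $B$ be a small disc about $0$ on which $|\nabla V-e|<1/10$.

Take a closed disc in $(B\cap\Omega_\infty)\setminus\{X_*\}$. By Proposition 7, for large $n$ we have $\nu\cdot e'<0$ on $\Gamma$ in this disc, for all unit vectors $e'$ with $|e'-e|<1/10$. So $\operatorname{sign}u_n$ is nonincreasing in all these directions. It is therefore bounded in $BV$ and precompact in $L^1$ on the disc. By (F3), $\bar u=\pm1$ almost everywhere on the disc, and $\bar u$ is nonincreasing in the direction $e$.

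Almost every chord of $B$ parallel to $e$ avoids $\partial\Omega_\infty$, the point $X_*$ and its mirror image. Hence $|\bar u|=1$ and $\partial_e\bar u\le0$ in all of $B$. It follows that
$$\Delta\,\partial_eV=-A\,\partial_e\bar u\ge0\qquad\text{in }B .$$
The continuous subharmonic function $\partial_eV$ attains its maximum $1$ at the centre, so it equals $1$ in $B$. Since $|\nabla V|\le1$, this gives $\nabla V\equiv e$. Then $\Delta V=0$ and $\bar u=m$, which contradicts $|m|<1$.

Both cases are impossible, and (2.3) is proved.

**Proof of (2.4).** By (2.3) and Lemma 6(b), $\|v\|_\infty\to0$ as $\varepsilon\to0$, uniformly over nonconstant stable solutions. Integrating the second equation of (2.1) over a disc $B$ of radius $r$ gives
$$A\,|\langle u\rangle_B-m|\le\frac2r\|\nabla v\|_\infty+\gamma\|v\|_\infty .$$
Together with (2.3) and (F3), this proves the first inequality.

Now fix $K$ large. In every disc of radius $K\varepsilon^{1/3}$ in $\Omega$, each phase fills a fraction at least $(1-|m|)/4$. By the relative isoperimetric inequality, such a disc contains a length at least $c\varepsilon^{1/3}$ of $\Gamma$. A disc of radius $r\ge K\varepsilon^{1/3}$ contains at least $cr^2\varepsilon^{-2/3}$ disjoint discs of this kind. This proves the second inequality. ∎

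## 5 Higher dimensions and optimality

### 5.1 Proof of Theorem 2: shearing the pattern

Let $\kappa=2\pi\lceil\varepsilon^{-1/3}\rceil/L$. For each index $j$, choose an index $l\ne j$; this is where $d\ge2$ is needed. The functions
$$\cos(\kappa x_l)\,\partial_ju\qquad\text{and}\qquad\sin(\kappa x_l)\,\partial_ju$$
have mean zero. We insert both in (2.2) and add the results. Let $\hat u(k)$ be the coefficients of $u$ in the orthonormal Fourier basis. Using $\varepsilon^2\Delta\partial_ju+f'(u)\partial_ju=\partial_jv$, we find
$$
\int\partial_ju\,\partial_jv\le\varepsilon^2\kappa^2\int(\partial_ju)^2+A\sum_{k_j\neq0}\frac{k_j^2}{|k+\kappa e_l|^2}|\hat u(k)|^2 . \tag{5.1}
$$
Now sum over $j$. The left-hand side becomes
$$A\sum_{k\ne0}\frac{|k|^2}{|k|^2+\gamma}|\hat u(k)|^2\ge c\int(u-\langle u\rangle_\Omega)^2 .$$

Because $l\neq j$, the multiplier in (5.1) is at most $1$. For $|k|\le\kappa/2$ it is also at most $4|k|^2/\kappa^2$. It is therefore bounded by a constant times the mean of $|e^{ik\cdot h}-1|^2$ over $|h|\le1/\kappa$. So the sum in (5.1) is at most
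$$C\sup_{|h|\le1/\kappa}\|u(\cdot+h)-u\|_{L^2}^2\le\frac C\kappa\|u\|_\infty\int|\nabla u| .$$
With Lemma 4(a), we conclude that
$$\int(u-\langle u\rangle_\Omega)^2\le C\Big(\varepsilon\kappa^2+\frac1\kappa\Big)\int|\nabla u|\le C\varepsilon^{1/3}\int|\nabla u| .\qquad∎$$

### 5.2 Proof of Theorem 3: the exponent is attained

A minimiser exists by the direct method. Its second variation $Q$ is nonnegative, so it is stable.

As a competitor, take a periodic function $\tilde u(x_1)$ with period comparable to $\varepsilon^{1/3}$ and mean $m$. Let it equal $\pm1$ apart from two linear ramps of width $\varepsilon$ in each period. Then $\tilde u-m$ has a primitive of size $\mathcal O(\varepsilon^{1/3})$, so integration by parts gives
$$\Big|\int(\tilde u-m)\psi\Big|\le C\varepsilon^{1/3}\|\psi\|_{H^1}.$$
If $\gamma=0$, we add a constant of size $\mathcal O(\varepsilon^{1/3})$ to satisfy the constraint. In either case $\min E\le C\varepsilon^{2/3}$.For a minimiser it follows that $u^2\to1$ and $\gamma v\to0$ in $L^2$, and that $\langle u\rangle_\Omega\to m$. So the variance tends to $1-m^2$. Also
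$$\int|1-u^2|\,|\nabla u|\le CE(u)/\varepsilon\le C\varepsilon^{-1/3}.$$
Testing the second equation of (2.1) with $u-u^3/3$ gives
$$\int(1-u^2)\nabla u\cdot\nabla v\to\tfrac23A(1-m^2)|\Omega| .$$
The last two displays imply $\|\nabla v\|_\infty\ge c\varepsilon^{1/3}$.

On the torus, integrate Kato's inequality $\varepsilon^2\Delta|\nabla u|\ge(3u^2-1)|\nabla u|-|\nabla v|$. This yields
$$2\int|\nabla u|\le3\int(1-u^2)|\nabla u|+\int|\nabla v|\le C\varepsilon^{-1/3}.$$

Finally, suppose that $\lambda$ is an eigenvalue with $\operatorname{Re}\lambda>0$. The first component $\varphi$ of the eigenfunction is nonzero. Let $\varphi_j$ be its coefficients in an orthonormal eigenbasis of $\gamma-\Delta$, with eigenvalues $\mu_j\ge\gamma$. Eliminating the second component gives
$$\frac{Q(\varphi)}\lambda+\|\varphi\|_{L^2}^2-A\tau\sum_j\frac{|\varphi_j|^2}{\mu_j(\mu_j+\tau\lambda)}=0 .$$
The real part of the left-hand side is at least $(1-A\tau/\gamma^2)\|\varphi\|_{L^2}^2>0$, a contradiction. ∎

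## 6 Discussion

We have shown that $\varepsilon^{1/3}$ is the largest length scale that a stable planar FitzHugh-Nagumo pattern can have. The slow-fast building blocks are the same as in one dimension: motion along the outer branches, and transitions at $v=0$. On an interval, the slope of $v$ at a transition can be of order one, and it selects the period. In the plane, the same slope drives a transverse instability. Lemma 10 detects this instability on a single interface inside an arbitrary stack, which is why no energy bound is needed.

### 6.1 Scope of the results

Our theorems bound the length scale from above, and Theorem 3 shows that the bound is attained. We do not claim that all stable patterns are as coarse as $\varepsilon^{1/3}$.

For $d\geq3$ we have proved only the averaged law, and only on a torus. The planar proof uses the classification of stable entire solutions in Lemma 5 and the angle of $\nabla u$. Both would need replacements in higher dimensions.

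### 6.2 Future research

The prediction in [13] was made for general activator-inhibitor kinetics. We used the linear coupling in (1.1) to pass from spectral stability to the quadratic inequality (2.2). For general kinetics this step is not available, and the problem remains open.

It would also be interesting to treat the full three-component system of [2], especially when its two coupling constants have opposite signs. A further question is which geometries occur among the stable patterns on the scale $\varepsilon^{1/3}$.

## Appendix A: Proof of Lemma 8

We work in the fast variable. Suppose that two distinct points are exceptional, with functions $\varphi_i$, lengths $\rho_i$ and supporting discs $B_i$ for $i=1,2$. Since $\rho_i/R\to0$, the discs are disjoint for large $n$. By (4.3), the masses $M_i=\int\varphi_i$ satisfy $0<M_i\le C\rho_i$. The function
$$\varphi=\varphi_1/M_1-\varphi_2/M_2$$
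has mean zero, and
$$b(\varphi)\le-c\sum_i\frac1{\rho_iM_i^2}. \tag{A.1}$$

To estimate $\|\varphi\|_*$, let $\|\nabla\psi\|_{L^2}\le1$. For almost every $\xi\in B_i$ we have the standard potential estimate [8, Lemma 7.16]
$$|\psi(\xi)-\langle\psi\rangle_{B_i}|\le C\int_{B_i}\frac{|\nabla\psi(\zeta)|}{|\xi-\zeta|}\,d\zeta .$$
Multiply by $\varphi_i$, integrate, and apply the Cauchy-Schwarz inequality in $\zeta$. This gives
$$\Big|\int\varphi_i(\psi-\langle\psi\rangle_{B_i})\Big|^2\le C\iint\varphi_i(\xi)\varphi_i(\xi')\log\frac{C\rho_i}{|\xi-\xi'|}\,d\xi\,d\xi'\le C\rho_i^2 .$$
For the last step, write the inner integral as $\int_0^{C\rho_i}r^{-1}\int_{B(\xi,r)}\varphi_i\,dr$ and use (4.3).

By Poincaré's inequality in the plane, doubling the radius of a disc changes the mean of $\psi$ by at most a constant. After $\mathcal O(\log(R/\rho_i))$ doublings, each $B_i$ has radius $cR$. The two limit points lie in the connected open set $\Omega_\infty$, so the enlarged discs are joined by a bounded chain of overlapping discs of comparable size. Hence
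$$|\langle\psi\rangle_{B_1}-\langle\psi\rangle_{B_2}|\le C\sum_i\log(R/\rho_i).$$
Since $M_i\le C\rho_i$, these estimates combine to
$$\|\varphi\|_*^2\le C\sum_i\frac{\rho_i^2}{M_i^2}\log^2\frac R{\rho_i}.$$
Using $\rho_i\le\ell$, we obtain
$$\frac{A}{\ell^2R}\|\varphi\|_*^2\le C\sum_i\frac1{\rho_iM_i^2}\cdot\frac{\rho_i}R\log^2\frac R{\rho_i}=o(1)\sum_i\frac1{\rho_iM_i^2}.$$
Together with (A.1), this contradicts (4.2). ∎
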